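\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title[Riesz projections and triangularization]{Riesz projections and the triangularization of Lie and Jordan algebras of compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

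\begin{abstract}
We give a short proof of the theorem of Kennedy and Radjavi that a Lie or Jordan algebra of compact operators with subadditive spectrum is triangularizable. Both cases follow from one trace identity for the Riesz projections of products of exponentials. No structure theory of Lie or Jordan algebras is used, and the infinite-dimensional Engel theorems, on which the earlier proof depends, come out as special cases. The method also gives triangularizability when the spectrum is submultiplicative.
\end{abstract}

\keywords{Triangularization, compact operators, Riesz projections, Lie algebras, Jordan algebras}
\subjclass[2020]{Primary 47A15, 47A10; Secondary 47L70}

\maketitle

\section{Introduction}

When two matrices are put into triangular form together, their eigenvalues add and multiply along the diagonal. Attempts to reverse this observation go back to the work of Motzkin and Taussky on property $L$ \cite{MT}. The following conditions forget how the eigenvalues are paired, and keep only an inclusion of sets.

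\begin{defn}
A family $\cS$ of operators has \emph{subadditive spectrum} if
\[
\sigma(A+B)\subseteq\sigma(A)+\sigma(B)\qquad(A,B\in\cS),
\]
and \emph{submultiplicative spectrum} if $\sigma(AB)\subseteq\sigma(A)\sigma(B)$ for all $A,B\in\cS$.
\end{defn}

\begin{rem*}
For a linear space, the first condition is the same as \emph{sublinear spectrum}, which asks that $\sigma(A+\lambda B)\subseteq\sigma(A)+\lambda\sigma(B)$ for every scalar $\lambda$.
\end{rem*}

Radjavi \cite{Rad} triangularized semigroups of compact operators with sublinear spectrum. Linear spaces with this property can be irreducible, already in dimension three \cite[Example 1.2]{KR}. The main theorem of Kennedy and Radjavi \cite[Theorems 4.6 and 5.7]{KR} says that closure under either $AB-BA$ or $AB+BA$ is enough: \emph{a Lie or Jordan algebra of compact operators on a complex Banach space is triangularizable if it has subadditive spectrum.} The Lie case was implicit in work of Shulman and Turovskii \cite{ST05}.

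An algebra of quasinilpotent operators has subadditive spectrum. So this theorem contains the Engel theorems for compact operators, proved in \cite{ST00} for Lie algebras and by Kennedy, Shulman and Turovskii \cite{KST} for Jordan algebras. The proof in \cite{KR} takes these theorems, and their extensions to ideals, as its starting point. It then finds finite-rank elements in the algebra and applies trace criteria of Cartan's type, with a separate argument, through the Motzkin--Taussky and Kleinecke--Shirokov theorems, for Jordan algebras without nilpotents. The Jordan Engel theorem rests in turn on a theory of subgraded Lie algebras.

Our proof uses none of these results. Let $T$ be a quasinilpotent element of the algebra, and let $g$ be a product of exponentials of its elements. We show that
\begin{equation}\label{eq:main}
\tr(PT)=0
\end{equation}
for the Riesz projection $P$ of $g$ at any eigenvalue other than $1$. The finite-rank operator here is supplied by $g$, so it does not matter whether the algebra contains one. Identity \eqref{eq:main} means that multiplying $g$ by $e^{zT}$ does not move its eigenvalues, and this forces $T$ into the radical of the associative algebra generated. Lomonosov's lemma completes the proof. Section~\ref{sec:riesz} contains the analysis, and Sections~\ref{sec:lie} and~\ref{sec:jordan} apply it. Each of the last two sections also treats submultiplicative spectrum, for which \cite{KR} obtains reducibility; these additions are not needed for the main theorem.

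Several of the ideas are borrowed. Passing to exponentials, and then combining the joint spectral radius with subharmonicity, is the strategy of \cite{ST00}. Lemma~\ref{lem:bw} is a case of the Berger--Wang formula for scalar-plus-compact operators in that paper, and the direct proof we include follows Turovskii's division into bounded and unbounded semigroups \cite{Tur}. Lemmas~\ref{lem:block} and~\ref{lem:trace} are modelled on the weight-space computation behind Cartan's criterion; spectral subspaces of the adjoint action were used for compact operators by Wojty\'nski \cite{Woj}. What appears to be new is identity \eqref{eq:main}, and its use in place of the structure theory.

\section{Preliminaries}

Throughout, $\cX$ is a complex Banach space, with bounded operators $\cB(\cX)$ and compact operators $\cK(\cX)$. We write $r$ for the spectral radius, $[A,B]=AB-BA$ and $\{A,B\}=AB+BA$. Lie and Jordan algebras are linear subspaces of $\cB(\cX)$ closed under the first and second product respectively. A family is \emph{triangularizable} if it leaves invariant every member of some maximal chain of closed subspaces.

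The closed unital algebra generated by $\cS$ is denoted by $\cA(\cS)$. The radical of a unital Banach algebra consists of the elements $t$ with $r(tu)=0$ for all $u$. The quotient by the radical has radical zero, and the quotient map preserves $r$.

Besides the Riesz functional calculus, we use the following classical facts; see \cite{Aup} and \cite{RR}.

\begin{enumerate}
\item[(a)] (Newburgh) The spectrum, and hence $r$, is continuous on $\C+\cK(\cX)$. In particular, both conditions of Definition 1.1 pass from a family of compact operators to its norm closure.
\item[(b)] (Vesentini) If $f:\C\to\cB(\cX)$ is entire, then $r(f(0))\le\sup_{|z|=R}r(f(z))$ for every $R>0$.
\item[(c)] (Runge) If an operator $S$ has countable spectrum and $f$ is analytic near $\sigma(S)$, then $f(S)$ is a norm limit of polynomials in $S$.
\item[(d)] (Vala \cite{Val}) If $K$ and $L$ are compact, then $S\mapsto KSL$ is a compact map on $\cB(\cX)$.
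\item[(e)] (Lomonosov \cite{Lom}) If a unital algebra of operators is irreducible and $K\ne0$ is compact, then $r(KS)>0$ for some $S$ in the algebra. A compact operator commuting with an irreducible family is scalar.
\end{enumerate}

We will obtain triangularizability in the following way.

\begin{lem}\label{lem:tri}
Let $\cS\subseteq\cK(\cX)$. If $[[A,B],C]\in\rad\cA(\cS)$ for all $A,B,C\in\cS$, then $\cS$ is triangularizable.
\end{lem}

\begin{proof}
By the Triangularization Lemma \cite[Lemma 7.1.11]{RR}, it is enough to show that a nonzero quotient of two invariant subspaces is one-dimensional if $\cS$ acts irreducibly on it. Compactness and quasinilpotence pass to this quotient, so every $[[A,B],C]$ acts there as zero, by (e). By (e) again, $[A,B]$ acts as a scalar. This scalar is zero, by compactness in infinite dimensions and by taking the trace in finite dimensions. Thus the induced operators commute, so they are scalar, and the quotient has dimension one.
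\end{proof}

\section{Riesz Projections and the Radical}\label{sec:riesz}

We first show why \eqref{eq:main} is useful, and then how to verify it. The first lemma passes from products to sums.

\begin{lem}\label{lem:bw}
Let $M\subseteq1+\cK(\cX)$ be finite, and let $C\ge1$. If every product of $n$ elements of $M$ has spectral radius at most $C^n$, for all $n$, then
\[
r\Big(\sum_{g\in M}c_g\,g\Big)\le C\sum_{g\in M}|c_g|\qquad(c_g\in\C).
\]
\end{lem}

\begin{proof}
We work in $\cB=\cA(M)/\rad\cA(M)$. The quotient map is open, so by (a) and (d), $r$ is continuous on $\cB$, and $x\mapsto kxl$ is compact on $\cB$ when $k$ and $l$ are images of compact operators. Let $a_n$ be the largest norm in $\cB$ of a product of $n$ elements of $M$, and let $\rho=\lim a_n^{1/n}=\inf a_n^{1/n}$. Expanding powers gives $r(\sum c_gg)\le\rho\sum|c_g|$. So we suppose that $\rho>C$ and seek a contradiction.

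Put $\theta=1/\rho<1$, and call a product of $n$ elements of $\theta M$ a \emph{word} of length $n$. Let $b_n$ be the largest norm of a word of length at most $n$, the empty word included. Then $b_n^{1/n}\to1$, there is a word of each length with norm at least $1$, and each nonempty word has spectral radius at most $C\theta<1$.

Write a word as $w=s_1\cdots s_n$ with $s_p=\theta+k_p$. Expanding according to the first and last places where a $k_p$ is chosen gives
\[
w=\theta^n+\theta^{n-1}\sum_pk_p+\sum_{p<q}\theta^{(p-1)+(n-q)}\,k_p(s_{p+1}\cdots s_{q-1})k_q .
\]
The sum of the coefficients is bounded independently of $n$, and the $k_p$ come from a finite set of images of compact operators. Since the absolutely convex hull of a precompact set is precompact, the elements $w/b_n$, over all $n$ and all words $w$ of length $n$, form a precompact set.

Suppose that $(b_n)$ is unbounded. Using the indices with $b_n>b_{n-1}$, we find words $w_j$ with $\|w_j\|\to\infty$ and $w_j/\|w_j\|\to t\ne0$. If $u=\sum c_vv$ is a linear combination of words, then expanding $(w_ju)^n$ and using $b_n^{1/n}\to1$ gives $r(w_ju)\le\sum|c_v|$. Hence $r(tu)=0$. Such $u$ are dense in $\cB$, so $t\in\rad\cB=0$, a contradiction.

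Suppose instead that $b_n\le b$ for all $n$. Then the set of all words is precompact. A word of length $n$ and norm at least $1$ has $n$ nonempty final segments, each of norm at least $1/b$, and for large $n$ two of them must be close. So there are nonempty words $v_j,t_j$ with $\|t_j\|\ge1/b$ and $\|v_jt_j-t_j\|\to0$. Along a subsequence, $v_j\to v$ and $t_j\to t$, with $vt=t\ne0$. Then $1\le r(v)=\lim r(v_j)\le C\theta$, again a contradiction.
\end{proof}

For a linear space $\cS$ of compact operators, let $G(\cS)$ be the group of all products $e^{A_1}\cdots e^{A_n}$ with $A_i\in\cS$. It lies in $1+\cK(\cX)$, and its span is dense in $\cA(\cS)$. By an \emph{eigenprojection} of $g\in1+\cK(\cX)$ we mean the Riesz projection of $g$ at a single point $\lambda\ne1$ of its spectrum. Eigenprojections have finite rank.

\begin{thm}\label{thm:radical}
Let $\cS$ be a linear space of compact operators, and let $T\in\cS$. If $\tr(PT)=0$ for every eigenprojection $P$ of every element of $G(\cS)$, then $T\in\rad\cA(\cS)$.
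\end{thm}

\begin{proof}
Fix $g\in G(\cS)$ and put $f(z)=e^{zT}g\in G(\cS)$. We claim that for $c>1$ the closed set $Z=\{z\in\C:r(f(z))\ge c\}$ is also open.

Let $z_0\in Z$. Choose $\lambda\in\sigma(f(z_0))$ with $|\lambda|\ge c$, and a closed disc about $\lambda$ that avoids $1$ and the rest of $\sigma(f(z_0))$. For $z$ near $z_0$, the Riesz projection $P(z)$ of $f(z)$ for this disc is analytic in $z$, has constant rank $d$, and is a sum of eigenprojections. Choose a basis of its range depending analytically on $z$. This gives analytic $E(z):\C^d\to\cX$ and $F(z):\cX\to\C^d$ with $FE=1$ and $EF=P$. The invertible matrix $\Lambda=FfE$ satisfies $fE=E\Lambda$ and $Ff=\Lambda F$. Since $f'=Tf$, we get $\Lambda'=F'E\Lambda+FTE\Lambda+\Lambda FE'$, and so
\[
\frac{(\det\Lambda)'}{\det\Lambda}=\tr(\Lambda'\Lambda^{-1})=\tr\big((FE)'\big)+\tr(FTE)=\tr(PT)=0 .
\]
Thus $\det\Lambda(z)=\lambda^d$ near $z_0$, and $f(z)$ has an eigenvalue of modulus at least $|\lambda|$. This proves the claim.

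It follows that $\max\{1,r(e^{zT}g)\}$ is independent of $z$. Since $r(ab)=r(ba)$, we may delete a factor $e^{zT}$ from any position in a product of elements of $G(\cS)$ without changing $\max\{1,r\}$.

Now let $S=\sum c_ig_i$ be in the span of $G(\cS)$, and choose $C\ge1$ with $\|g_i\|\le C$ for all $i$. For each $z$, deleting the factors $e^{zT}$ shows that Lemma~\ref{lem:bw} applies to the set of all $g_i$ and $e^{zT}g_i$, with this same $C$. Hence
\[
r\big((e^{zT}-1)S\big)\le2C\sum|c_i|\qquad(z\in\C).
\]
Applying (b) to the entire function $z^{-1}(e^{zT}-1)S$ and letting $R\to\infty$ gives $r(TS)=0$. By (a), this holds for all $S\in\cA(\cS)$.
\end{proof}

We turn to the verification of \eqref{eq:main}. For sets $\alpha,\beta$ of nonzero numbers, $\alpha/\beta$ denotes the set of quotients. A \emph{spectral set} is a relatively open and closed subset of the spectrum.

\begin{lem}\label{lem:block}
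Let $g,h\in1+\cK(\cX)$ be invertible, and let $\cU$ be a closed subspace of $\cB(\cX)$ with $g\,\cU h^{-1}\subseteq\cU$. Let $P$ and $Q$ be the Riesz projections of $g$ and $h$ for spectral sets $\alpha$ and $\beta$. If $\alpha/\beta$ and $(\sigma(g)\setminus\alpha)/\beta$ are disjoint, then for each $U\in\cU$ there is $U'\in\cU$ with $U'Q=PUQ$.
\end{lem}

\begin{proof}
The map $\Phi(S)=gSh^{-1}$ is the product of commuting left and right multiplications, so its spectrum lies in the countable compact set $\Sigma=\sigma(g)/\sigma(h)$. For the same reason, its restrictions to $P\cB(\cX)Q$ and $(1-P)\cB(\cX)Q$ have spectra in $\alpha/\beta$ and $(\sigma(g)\setminus\alpha)/\beta$ respectively.

Choose $\varepsilon>0$ less than the distance between these two sets, and such that no point of $\Sigma$ is at distance exactly $\varepsilon$ from $\alpha/\beta$. The indicator function $\chi$ of the $\varepsilon$-neighbourhood of $\alpha/\beta$ is analytic near $\Sigma$, and $U'=\chi(\Phi)U$ belongs to $\cU$ by (c). Since $\Phi$ commutes with multiplication by $Q$ on the right,
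\[
U'Q=\chi(\Phi)(PUQ)+\chi(\Phi)\big((1-P)UQ\big)=PUQ.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:trace}
Let $g,h\in1+\cK(\cX)$ be invertible, and let $\cU,\cV$ be closed subspaces of $\cB(\cX)$ with
\[
g\,\cU h^{-1}\subseteq\cU,\qquad h\cV g^{-1}\subseteq\cV .
\]
Suppose that $UV$ is quasinilpotent for all $U\in\cU$ and $V\in\cV$. Then $\tr(PUV)=0$ for all such $U,V$ and every eigenprojection $P$ of $g$.
\end{lem}

\begin{proof}
Let $\lambda$ be the eigenvalue belonging to $P$. As $\lambda$ is isolated in $\sigma(g)$, we can partition $\sigma(h)$ into finitely many spectral sets $\beta_j$ so small that $\lambda\nu'/\nu\notin\sigma(g)\setminus\{\lambda\}$ whenever $\nu,\nu'\in\beta_j$. Let $Q_j$ be the corresponding Riesz projections of $h$.

Lemma~\ref{lem:block}, applied to $\{\lambda\}$ and $\beta_j$, gives $U_j\in\cU$ with $U_jQ_j=PUQ_j$. It also applies with $g$ and $h$ exchanged, to $\beta_j$ and $\{\lambda\}$, where the disjointness is automatic. This gives $V_j\in\cV$ with $V_jP=Q_jVP$. Therefore
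\begin{equation}\label{eq:block}
U_jV_jP=U_jQ_jVP=PUQ_jVP .
\end{equation}
So the range of $P$ is invariant under the quasinilpotent operator $U_jV_j$, which acts there as $PUQ_jVP$. Hence $\tr(PUQ_jVP)=0$. Since $\sum Q_j=1$, summing over $j$ completes the proof.
\end{proof}

\section{Subadditive and Submultiplicative Spectrum in a Lie Algebra}\label{sec:lie}

The first lemma will also serve for Jordan algebras. A similar difference quotient is used in \cite[Section 3]{KST}.

\begin{lem}\label{lem:der}
Let $\cS$ be a closed linear space of compact operators with subadditive spectrum. Its quasinilpotent elements form a closed subspace $\cN$. If $D\in\cB(\cX)$ and $[D,\cS]\subseteq\cS$, then $[D,\cS]\subseteq\cN$.
\end{lem}

\begin{proof}
The first assertion follows from subadditivity and (a). For $C\in\cS$ and real $t$, the operator $C_t=e^{tD}Ce^{-tD}=e^{t\ad D}(C)$ lies in $\cS$, so $\sigma(C_t-C)\subseteq\sigma(C)-\sigma(C)$. Thus the continuous function $t\mapsto r(C_t-C)$ takes only countably many values. It vanishes at $0$, so it vanishes identically. Hence $[D,C]=\lim_{t\to0}(C_t-C)/t$ belongs to $\cN$.
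\end{proof}

The next lemma recovers the theorem of Shulman and Turovskii \cite{ST05} on ideals of quasinilpotent operators.

\begin{lem}\label{lem:ideal}
Let $\cL$ be a Lie algebra of compact operators. If $\cN$ is a Lie ideal of $\cL$ that is closed in $\cB(\cX)$ and consists of quasinilpotent operators, then $\cN\subseteq\rad\cA(\cL)$.
\end{lem}

\begin{proof}
Each $e^{\ad A}$ with $A\in\cL$ preserves $\cN$, so $g\cN g^{-1}\subseteq\cN$ for $g\in G(\cL)$. Lemma~\ref{lem:trace}, with $h=g$, $\cU=\cN$ and $\cV=\C1$, gives \eqref{eq:main} for all $T\in\cN$. Now apply Theorem~\ref{thm:radical}.
\end{proof}

\begin{thm}\label{thm:lie}
If a Lie algebra $\cL$ of compact operators has subadditive spectrum, then $\cL$ is triangularizable.
\end{thm}

\begin{proof}
By (a), we may take $\cL$ to be closed. By Lemma~\ref{lem:der}, its quasinilpotent elements form a closed subspace containing $[\cL,\cL]$, and hence an ideal. Lemmas~\ref{lem:ideal} and~\ref{lem:tri} finish the proof.
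\end{proof}

\begin{thm}
If a Lie algebra $\cL$ of compact operators has submultiplicative spectrum, then $\cL$ is triangularizable.
\end{thm}

\begin{proof}
Take $\cL$ to be closed. It suffices to show that every sum of commutators $D\in[\cL,\cL]$ is quasinilpotent, for then Lemma~\ref{lem:ideal} applies to the closure of $[\cL,\cL]$, and Lemma~\ref{lem:tri} applies to $\cL$. Suppose that $0\ne\mu\in\sigma(D)$, with Riesz projection $P$. By countability, there is $c\in\C$ with $\operatorname{Re}(c\nu)\ne\operatorname{Re}(c\mu)$ for all $\nu\ne\mu$ in $\sigma(D)\cup\{0\}$. Then $P$ is the eigenprojection of $g=e^{cD}$ at $\lambda=e^{c\mu}$, and no other point of $\sigma(g)$ has modulus $|\lambda|$.

For $U,V\in\cL$, make the construction leading to \eqref{eq:block}, with $h=g$ and $\cU=\cV=\cL$. Take $\beta_1=\{\lambda\}$, and take each other $\beta_j$ wholly inside or wholly outside the circle $|z|=|\lambda|$. For $j>1$, if $\varepsilon$ is small in the proof of Lemma~\ref{lem:block}, then $U_j$ lies in a spectral subspace of $\Phi$ for a compact set inside or outside the unit circle. So $g^nU_jg^{-n}\to0$ as $n\to\infty$ or as $n\to-\infty$, and $U_j$ is quasinilpotent. By submultiplicativity, so is $U_jV_j$. Thus only $j=1$ contributes to the trace, and $\tr(PUV)=\tr(PUP\cdot PVP)$. This is symmetric in $U$ and $V$, so $\tr(PD)=0$. But $\tr(PD)=\mu\operatorname{rank}P\ne0$.
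\end{proof}

\section{Subadditive and Submultiplicative Spectrum in a Jordan Algebra}\label{sec:jordan}

For a closed Jordan algebra $\cJ$, put $\cJ^1=\C1+\cJ$. This is again a closed Jordan algebra. It contains the polynomials in each of its elements, and so, by (c), their exponentials and their inverses when these exist. The identities
\begin{gather*}
2VWV=\{V,\{V,W\}\}-\{V^2,W\},\\
[[A,B],C]=\{A,\{B,C\}\}-\{B,\{A,C\}\}
\end{gather*}
show that $W\mapsto VWV$ preserves both $\cJ$ and $\cJ^1$ when $V\in\cJ^1$, and that $[[A,B],\cJ]\subseteq\cJ$ when $A,B\in\cJ$.

The following resolvent argument is a version of \cite[Lemma 5.4]{KR}; compare Aupetit's characterization of the radical \cite{Aup93}.

\begin{lem}\label{lem:jor}
Let $\cJ$ be a closed Jordan algebra of compact operators with subadditive spectrum, and let $\cN$ be its space of quasinilpotent elements. If $T\in\cN$, then $TV$ is quasinilpotent for all $V\in\cJ^1$, and $e^ATe^A\in\cN$ for all $A\in\cJ$.
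\end{lem}

\begin{proof}
If $V\in\cJ^1$ is invertible, then $V^{-1}\in\cJ^1$, and subadditivity gives $\sigma(V^{-1}-zT)\subseteq\sigma(V^{-1})$ for all $z\in\C$. So $1-zTV$ is always invertible, and $r(TV)=0$. Invertible elements are dense in $\cJ^1$, so the first assertion follows from (a). For the second, $e^ATe^A$ lies in $\cJ$ and is similar to $Te^{2A}$.
\end{proof}

\begin{thm}\label{thm:jor}
If a Jordan algebra $\cJ$ of compact operators has subadditive spectrum, then $\cJ$ is triangularizable.
\end{thm}

\begin{proof}
By (a), we may take $\cJ$ to be closed. Let $\cN$ be its closed subspace of quasinilpotent elements. Given $g=e^{A_1}\cdots e^{A_n}\in G(\cJ)$, put $h=e^{-A_1}\cdots e^{-A_n}$. For $T\in\cN$ and $V\in\cJ^1$, we have
\begin{align*}
gTh^{-1}&=e^{A_1}\cdots e^{A_n}\,T\,e^{A_n}\cdots e^{A_1}\in\cN,\\
hVg^{-1}&=e^{-A_1}\cdots e^{-A_n}\,V\,e^{-A_n}\cdots e^{-A_1}\in\cJ^1,
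\end{align*}
and $TV$ is quasinilpotent, by Lemma~\ref{lem:jor} and the remarks before it. So Lemma~\ref{lem:trace} applies with $\cU=\cN$ and $\cV=\cJ^1$, and taking $V=1$ gives \eqref{eq:main}. By Theorem~\ref{thm:radical}, $\cN\subseteq\rad\cA(\cJ)$. Lemma~\ref{lem:der}, with $D=[A,B]$, shows that $[[A,B],C]\in\cN$ for all $A,B,C\in\cJ$. The result now follows from Lemma~\ref{lem:tri}.
\end{proof}

\begin{rem*}
If one quotes the reducibility of algebras with a nonzero ideal of quasinilpotent operators from \cite{ST05} and \cite{KST}, as is done in \cite{KR}, then Lemmas~\ref{lem:der} and~\ref{lem:jor} can replace all of Section~\ref{sec:riesz} in the proof of the main theorem. They show that $\cN$ is an ideal containing every $[[A,B],C]$; in the Jordan case, differentiate $e^{tA}Te^{tA}$ at $t=0$. So $\cN$ acts as zero on each irreducible quotient, and the proof of Lemma~\ref{lem:tri} applies.
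\end{rem*}

\begin{thm}
If a Jordan algebra $\cJ$ of compact operators has submultiplicative spectrum, then $\cJ$ is triangularizable.
\end{thm}

\begin{proof}
Take $\cJ$ to be closed, and suppose first that $0$ is in the spectrum of each of its elements. Let $A,B\in\cJ$ and $\mu\notin\sigma(A)+\sigma(B)$. Then $\mu$ is nonzero and lies in neither spectrum. By (c), the operators $A'=(\mu-A)^{-1}A$ and $B'=B(\mu-B)^{-1}$ belong to $\cJ$, and
\[
\mu(\mu-A-B)=(\mu-A)(1-A'B')(\mu-B).
\]
If $1\in\sigma(A'B')$, then submultiplicativity gives $\alpha\beta=(\mu-\alpha)(\mu-\beta)$ for some $\alpha\in\sigma(A)$ and $\beta\in\sigma(B)$. This says that $\mu=\alpha+\beta$, which is excluded. So $\mu\notin\sigma(A+B)$, and $\cJ$ has subadditive spectrum.

In general, apply this to the algebra $\cJ\oplus0$ on $\cX\oplus\C$, which still has submultiplicative spectrum. The proof of Theorem~\ref{thm:jor} shows that $\cJ\oplus0$ satisfies the hypothesis of Lemma~\ref{lem:tri}. Restricting to $\cX$, so does $\cJ$.
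\end{proof}

\end{document}
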